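\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ED}{\mathrm{ED}}

\title{The ED degree of the projective multiview variety\\ by Lagrange multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The pictures of a variable world point taken by $N$ cameras sweep out a threefold in $\PP^{2N}$, the \emph{multiview variety}. Harris and Lowengrub showed that for generic cameras its Euclidean distance degree is $6N^3-15N^2+11N-4$, by resolving its singularities and computing its Chern-Mather class. We give a proof that needs neither step. We write the critical equations on a complete intersection in $\PP^3\times\PP^{N-1}$, count their solutions with Porteous' formula, and subtract the extraneous ones, which can be listed by hand.
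\end{abstract}

\section{Introduction}
A point in space, photographed by $N$ cameras, produces $2N$ image coordinates. Measured coordinates contain errors, so to recover the point one looks for the nearest list of coordinates that a true point could have produced. This is the problem of \emph{triangulation}, and its algebraic complexity is measured by the number of complex critical points of the squared distance.

The closure of the set of error-free lists is the \emph{multiview variety} $MV_N\subset\PP^{2N}$. In the projective form of the problem, the number of critical points is the \emph{Euclidean distance degree} $\ED(MV_N)$ of \cite{ED}. The purpose of this paper is to give a short proof of the following result of Harris and Lowengrub \cite[theorems 1 and 4]{HL}.

\begin{thm}\label{thm:main}
For a generic collection of $N\geq2$ cameras, the ED degree of $MV_N\subset\PP^{2N}$ is
\[
p(N)=6N^3-15N^2+11N-4.
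\]
\end{thm}

The affine variety $MV_N\cap\CC^{2N}$ poses a different counting problem. Its ED degree is $\frac92N^3-\frac{21}2N^2+8N-4$, as was conjectured in \cite{ED} and proved by Maxim, Rodriguez and Wang \cite{MRW1} using Morse theory. The same authors later expressed the ED degree of any projective variety through its local Euler obstruction \cite{MRW2}.

The difficulty in theorem \ref{thm:main} is that $MV_N$ is singular. The proof in \cite{HL} resolves it by an iterated blowup, finds the Chow ring and Chern class of the resolution, and descends to the Chern-Mather class of $MV_N$. The descent uses MacPherson's theorem, higher discriminants, and the tautness of a surface singularity. Here we count the critical points directly, without studying the singularities of $MV_N$ or computing its Chern-Mather class. Our tools are Porteous' formula, Bertini's theorem and the implicit function theorem.

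The idea is to treat the reciprocals of the denominators of the cameras as new variables. As we explain in section \ref{sec:model}, this parametrizes $MV_N$ by a threefold $Z\subset\PP^3\times\PP^{N-1}$ cut out by $N-1$ bilinear equations. In section \ref{sec:degeneracy} we find that the Lagrange equations on $Z$ have $7N^3-17N^2+15N-4$ solutions, and that the only extraneous ones lie on $N$ planes, one for each camera. In section \ref{sec:count} we show that each plane carries one triple solution, $N-1$ simple solutions and $\binom{N-1}2$ double solutions. Subtracting these leaves $p(N)$.

Several ingredients are borrowed. The variety $Z$ is the reciprocal graph of the arrangement of camera planes; see \cite{FSW} for such graphs. Counting critical points of the distance with Chern classes is standard for smooth varieties \cite[section 5]{ED}, \cite{AH}, and our form of the critical equations is essentially that of \cite[proposition 3.1]{MRW2}. The multiplicity two in lemma \ref{lem:node} is the familiar contribution of a node to Pl\"ucker's formula for the class of a hypersurface.

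\section{Definitions and notation}
We work over $\CC$. Orthogonality refers to the bilinear form $y\cdot y'=\sum y_ky'_k$, and $N\geq2$ throughout.

A \emph{camera} is a $3\times4$ matrix $P_i$, whose rows $f_i,g_i,h_i$ we view as linear forms in $x\in\CC^4$. We write $v_i=(f_i,g_i)$. As in \cite{HL}, the cameras $P_1,\dots,P_N$ are in \emph{general position} if any four of their $3N$ rows are linearly independent, and we always assume this. The \emph{camera plane} $H_i\subset\PP^3$ is defined by $h_i=0$, and the \emph{camera center} $q_i\in H_i$ by $P_ix=0$. Thus $q_i\notin H_j$ for $j\neq i$, three camera planes meet in a single point $p_{ijk}$, and no four of them meet.

The multiview variety $MV_N$ is the closure of the image of
\[
\phi:\PP^3\dashrightarrow\PP^{2N},\qquad \phi=[v_1/h_1:\dots:v_N/h_N:1].
\]
This map is birational onto $MV_N$, since $\phi(x)$ determines the lines joining $x$ to $q_1$ and to $q_2$.

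Let $C\subset\CC^{2N+1}$ be the cone over $MV_N$, and let $u=(u_1,\dots,u_N,u_0)\in(\CC^2)^N\times\CC$. A \emph{critical point} for $u$ is a smooth point $y\in C$ with $u-y\perp T_yC$. By definition, $\ED(MV_N)$ is the number of critical points for general $u$. The pairs $(y,u)$ with $y$ critical for $u$ form an affine bundle over the smooth locus of $C$, of total dimension $2N+1$. Hence for general $u$ the critical points avoid any fixed proper closed subset of $C$.

In theorem \ref{thm:main}, \emph{generic} means outside a proper algebraic subset of the space of $N$-tuples of cameras, which may be real or complex. The proof in \cite{HL} also passes to a generic configuration. This is necessary, because linear independence of the rows is not enough.

\begin{example}
The cameras
\[
P_1=\begin{pmatrix}1&0&1&0\\0&1&1&0\\0&0&1&0\end{pmatrix},\qquad
P_2=\begin{pmatrix}4&-3&0&7\\3&4&0&-1\\0&0&0&5\end{pmatrix}
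\]
are in general position. After a rotation of the second image, $C$ is the quadric $(y_1-te)\cdot(y_2-te)=0$, where $y_1,y_2\in\CC^2$ and $e=(1,1)$. We diagonalize it, as is done for the affine problem in \cite{RBKK}. Up to a common factor its eigenvalues $a_k$ are $5,1,0,-1,-1$. If $u$ has coordinates $c_k$ in an orthonormal eigenbasis, a critical point has coordinates $c_k/(1+\mu a_k)$, where $\sum a_kc_k^2/(1+\mu a_k)^2=0$. This equation has at most four roots $\mu$, whereas $p(2)=6$.
\end{example}

\section{A parametrization of the multiview variety}\label{sec:model}
In this section we replace $\PP^3$ by a complete intersection on which $\phi$ becomes bilinear. We then say exactly what genericity we need from the cameras.

\subsection{Constructing the threefold $Z$}
Define $Z\subset\PP^3\times\PP^{N-1}$, with coordinates $(x,\lambda)$, by the equations
\[
\lambda_1h_1(x)=\lambda_2h_2(x)=\dots=\lambda_Nh_N(x),
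\]
and put
\[
t=\lambda_1h_1,\qquad z=(\lambda_1v_1,\dots,\lambda_Nv_N,t).
\]
On $Z$, the vector $z$ carries the same information as the $N$ vectors $\lambda_iP_ix$. We regard $z$ as a map to $\CC^{2N+1}$ from the cone $\hat Z$ of nonzero tensors $x\otimes\lambda$ over $Z$. Where $\lambda_i\neq0$ we may normalize $\lambda_i=1$. In this \emph{$i$-th chart} the coordinates are $x\in\CC^4\setminus\{0\}$ and the remaining $\lambda_j$, and $\hat Z$ is given by
\begin{equation}\label{eq:chart}
\lambda_jh_j=h_i\qquad(j\neq i).
\end{equation}

Let $e_i\in\PP^{N-1}$ be the $i$-th coordinate point. The planes $Z_i=H_i\times\{e_i\}$ are disjoint and lie in $Z$. We call $(q_i,e_i)$ the \emph{base point} of $Z_i$, and the $\binom{N-1}2$ points $(p_{ijk},e_i)$ its \emph{nodes}. Let $Z^\circ\subset Z$ be the complement of all base points and nodes.

\begin{prop}\label{prop:Z}
The scheme $Z$ is a complete intersection of dimension three. The open set $\{t\neq0\}$ is isomorphic to $\PP^3\setminus\bigcup H_i$, and on it $[z]=\phi$. Its complement has dimension two. Moreover, $Z$ is smooth away from the nodes, and $z$ vanishes only at the base points.
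\end{prop}
\begin{proof}
If $t\neq0$, then $\lambda=[1/h_1:\dots:1/h_N]$. If $t=0$ and exactly $s$ of the $\lambda_i$ are nonzero, then $x$ lies on the corresponding $s$ camera planes. Such points form a set of dimension $(3-s)+(s-1)=2$. This proves the first three claims.

The differentials of the equations \eqref{eq:chart} are $h_j\,d\lambda_j+\lambda_j\,dh_j-dh_i$. A linear relation among them can involve only indices $j$ with $h_j=0$. It then follows that $h_i=0$, so there are at most two such indices. By general position a relation needs two of them, say $j$ and $k$, with $\lambda_j=\lambda_k=0$. By \eqref{eq:chart} the point is then a node. Finally, $z=0$ means that $x=q_i$ whenever $\lambda_i\neq0$.
\end{proof}

For $\xi\in Z^\circ$, let $T_\xi\subset\CC^{2N+1}$ be the image under $dz$ of the tangent space of $\hat Z$ at a point over $\xi$.

\begin{lem}\label{lem:rank}
We have $\dim T_\xi\geq3$ for all $\xi\in Z^\circ$. Outside the planes $Z_i$ and finitely many curves, $\dim T_\xi=4$.
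\end{lem}
\begin{proof}
Write $\xi=(x,\lambda)$ in the $i$-th chart. The only point of $Z$ over $q_j$ is a base point, so $P_jx\neq0$ for all $j$. A tangent vector $(\dot x,\dot\lambda)$ in the kernel of $dz$ satisfies
\[
P_i\dot x=0,\qquad P_j(\dot\lambda_jx+\lambda_j\dot x)=0\quad(j\neq i).
\]
So $\dot x$ is a multiple of $q_i$ and determines $\dot\lambda$, and the kernel has dimension at most one. Suppose that it is nonzero and that $\xi\notin Z_i$. Then $\lambda_j\neq0$ for some $j\neq i$, and the $j$-th equation puts $x$ on the line through $q_i$ and $q_j$. This line meets $H_i$ only at $q_i$. Hence $t\neq0$, and $\xi$ is determined by $x$.
\end{proof}

\subsection{The genericity condition}
Put $Q=z\cdot z$. Let $w_i=\big((v_j/h_j)_{j\neq i},1\big)$, a rational map from $\PP^3$ to $\CC^{2N-1}$ which is regular at $q_i$.

\begin{defn}
Cameras in general position are \emph{transverse} if
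\begin{itemize}
\item[(a)] $Q\neq0$ at every node, and $w_i\cdot w_i\neq0$ at $q_i$ for every $i$;
\item[(b)] the divisor $Q=0$ on $Z^\circ$ is smooth.
\end{itemize}
\end{defn}

Condition (a) is automatic for real cameras. By Euler's identity, (b) says that $dQ$ vanishes nowhere on the cone over $Z^\circ$. In other words, $z\notin T_\xi^\perp$ for all $\xi\in Z^\circ$.

\begin{lem}\label{lem:generic}
Any cameras in general position become transverse when the rows $f_i$ and $g_i$ are multiplied by general constants. In particular, generic cameras are transverse.
\end{lem}
\begin{proof}
Rescaling these rows does not change $Z$ or $Z^\circ$. It turns $Q$ into a general member of the linear system spanned by the squares of the entries of $z$. These have no common zero on $Z^\circ$, so (b) follows from Bertini's theorem. Condition (a) holds because $z\neq0$ at the nodes and $w_i(q_i)\neq0$. The transverse collections therefore form a dense set. This set is constructible, so it contains a dense open set.
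\end{proof}

From now on the cameras are transverse.

\section{Degeneracy loci}\label{sec:degeneracy}
The Lagrange equations say that a Jacobian matrix drops rank. We will count their solutions with the following case of Porteous' formula.

\begin{prop}[{\cite[theorem 14.4]{F}}]\label{prop:porteous}
Let $E\to J$ be a map of vector bundles of ranks $m$ and $m+2$ on a projective Cohen-Macaulay scheme of pure dimension three. If the subscheme defined by its maximal minors is finite, then its length is $\int c(J)/c(E)$.
\end{prop}

\subsection{The Lagrange equations on $Z$}
Put $L=u\cdot z$ and $G_j=\lambda_jh_j-\lambda_1h_1$. Let $\Sigma_u\subset Z$ be the subscheme defined by the maximal minors of the Jacobian matrix of $G_2,\dots,G_N,L,Q$, that is, by
\[
dG_2\wedge\dots\wedge dG_N\wedge dL\wedge dQ=0.
\]
As usual, constraints with independent differentials may be used to eliminate variables and then dropped from this product. In particular, on the smooth locus of $\hat Z$ the equations are $dL\wedge dQ=0$.

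\begin{prop}\label{prop:total}
If $\Sigma_u$ is finite, then its length is $7N^3-17N^2+15N-4$.
\end{prop}
\begin{proof}
Let $J$ be the kernel of the surjection
\[
\OO(0,1)^{4}\oplus\OO(1,0)^{N}\to\OO(1,1),\qquad(\sigma,\tau)\mapsto x\cdot\sigma-\lambda\cdot\tau.
\]
It has rank $N+3$. By Euler's identity, the gradient of a form of bidegree $(d,d)$ is a section of $J(d-1,d-1)$. Our Jacobian matrix is therefore a map from $E=\OO^{N}\oplus\OO(-1,-1)$ to $J$, and proposition \ref{prop:porteous} applies on the complete intersection $Z$.

If $a$ and $b$ are the hyperplane classes of $\PP^3$ and $\PP^{N-1}$, then
\[
\frac{c(J)}{c(E)}=\frac{(1+a)^N(1+b)^4}{1-(a+b)^2}.
\]
The part of degree three is
\[
\Big(\tbinom N3+N\Big)a^3+(2N^2+4)\,a^2b+(7N+8)\,ab^2+8\,b^3.
\]
Since $[Z]=(a+b)^{N-1}$, we have $\int_Za^{3-k}b^k=\binom{N-1}k$. The length is thus
\[
\tbinom N3+N+(2N^2+4)(N-1)+(7N+8)\tbinom{N-1}2+8\tbinom{N-1}3=7N^3-17N^2+15N-4.\qedhere
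\]
\end{proof}

\subsection{The solutions outside the planes $Z_i$}
Since $z\notin T_\xi^\perp$, a point $\xi\in Z^\circ$ lies in $\Sigma_u$ exactly when
\begin{equation}\label{eq:linear}
u\in\CC z+T_\xi^\perp.
\end{equation}
This imposes $\dim T_\xi-1$ linear conditions on $u$. By lemma \ref{lem:rank} there are always at least two conditions, and there are three outside the $Z_i$ and finitely many curves. Counting dimensions gives the following.

\begin{lem}\label{lem:avoid}
For general $u$, the scheme $\Sigma_u$ misses any fixed subvariety of $Z^\circ$ of dimension at most one, and any fixed subvariety of $Z\setminus\bigcup Z_i$ of dimension at most two.\qed
\end{lem}

\begin{prop}\label{prop:genuine}
For general $u$, the part of $\Sigma_u$ outside $\bigcup Z_i$ consists of $\ED(MV_N)$ reduced points.
\end{prop}
\begin{proof}
Choose a dense open set $U\subset\{t\neq0\}$ which $[z]$ maps isomorphically onto an open subset of $MV_N$. By proposition \ref{prop:Z} and lemma \ref{lem:avoid}, the points in question lie in $U$. Likewise, all critical points on $C$ lie over the image of $U$. For $\xi\in U$, the space $T_\xi$ is the tangent space of $C$ at the nonzero multiples of $z$.

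Over $U$, the equations $dL\wedge dQ=0$ are linear in $u$ of constant rank three. They define a vector bundle over $U$, whose total space is smooth of dimension $2N+1$. By generic smoothness, its fiber $\Sigma_u\cap U$ over a general $u$ is finite and reduced.

By \eqref{eq:linear}, a point $\xi\in U$ lies in $\Sigma_u$ if and only if $u-\alpha z\perp T_\xi$ for some scalar $\alpha$, which is then unique. For general $u$ we have $\alpha\neq0$, because the spaces $T_\xi^\perp$ sweep out a set of dimension at most $3+(2N-3)=2N$. Hence $\xi\mapsto\alpha z$ is a bijection from $\Sigma_u\cap U$ to the set of critical points.
\end{proof}

\section{The ED degree of the multiview variety}\label{sec:count}
It remains to find the points of $\Sigma_u$ on a plane $Z_i$, and the length of $\Sigma_u$ at each of them. We fix $i$, identify $Z_i$ with $H_i$, and compute with local analytic coordinates in the $i$-th chart.

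\subsection{The equations near a camera plane}
Write $v=v_i$ and $w=w_i$, and let $u'$ be $u$ with the block $u_i$ deleted. Let $V\subset H_i$ be the open set where $h_j\neq0$ for all $j\neq i$ and $w\cdot w\neq0$. It contains $q_i$ by condition (a). By lemma \ref{lem:avoid}, for general $u$ the only points of $\Sigma_u$ in $H_i\setminus V$ are nodes.

Near a point of $V$ we can eliminate $\lambda_j=h_i/h_j$. Then $x$ is a system of coordinates on $\hat Z$, and $z=(v,h_iw)$ up to the order of the entries. Choose a local square root of $w\cdot w$ and a linear form $r$ with $r(q_i)\neq0$, and put
\[
\rho=h_i\sqrt{w\cdot w},\qquad \ell=\frac{u'\cdot w}{\sqrt{w\cdot w}}.
\]
Then $(v,\rho,r)$ are local coordinates, homogeneous of degree one in $x$, while $\ell$ is homogeneous of degree zero. In these coordinates $H_i$ is given by $\rho=0$, and
\[
Q=v\cdot v+\rho^2,\qquad L=u_i\cdot v+\rho\,\ell.
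\]
As $u_i\neq0$, we have $dL\neq0$ along $\rho=0$. So $\Sigma_u$ is given, as a scheme, by $\frac12dQ=\mu\,dL$ with a uniquely determined multiplier $\mu$. With subscripts on $\ell$ denoting partial derivatives, this reads
\begin{equation}\label{eq:lagrange}
v=\mu(u_i+\rho\,\ell_v),\qquad \rho=\mu(\ell+\rho\,\ell_\rho),\qquad \mu\,\rho\,\ell_r=0.
\end{equation}
On $\rho=0$ the system becomes $v=\mu u_i$ and $\mu\ell=0$. Let $\Lambda\subset H_i$ be the line through $q_i$ on which $v$ is proportional to $u_i$. The points of $\Sigma_u$ in $V$ are then $q_i$, where $\mu=0$, and the zeros of $u'\cdot w$ on $\Lambda\cap V$.

\subsection{Calculating the multiplicities}
\begin{lem}\label{lem:simple}
For general $u$, the scheme $\Sigma_u$ has exactly $N-1$ points in $V\setminus\{q_i\}$, each of length one.
\end{lem}
\begin{proof}
Take $u_i$ such that $\Lambda$ contains no $p_{ijk}$. The entries of $w\prod_{j\neq i}h_j$ are forms of degree $N-1$ with no common zero on $\Lambda$. Indeed, the last entry vanishes only where a single $h_j$ does, and there $v_j\prod_{k\neq i,j}h_k\neq0$ because $q_j\notin H_i$. By Bertini's theorem, for general $u'$ the form $(u'\cdot w)\prod_{j\neq i}h_j$ has $N-1$ simple zeros on $\Lambda$, all in $V\setminus\{q_i\}$.

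At such a zero $\mu\neq0$. Also $\ell_r\neq0$, since the zero is simple and $\partial/\partial r$ moves the point along $\Lambda$. The last equation of \eqref{eq:lagrange} is therefore locally equivalent to $\rho=0$. The other two then cut out the zero scheme of $\ell$ on $\Lambda$, which is reduced.
\end{proof}

\begin{lem}\label{lem:base}
For general $u$, the scheme $\Sigma_u$ has length three at the base point of $Z_i$.
\end{lem}
\begin{proof}
We dehomogenize by setting $r=1$. By the implicit function theorem, the first two equations of \eqref{eq:lagrange} define a smooth curve with parameter $\mu$, along which
\[
v=\mu u_i+O(\mu^2),\qquad \rho=\mu\,\ell(q_i)+O(\mu^2).
\]
The length is the order of vanishing of $\mu\,\rho\,\ell_r$ on this curve. Euler's identity gives
\[
\ell_r=-v\cdot\ell_v-\rho\,\ell_\rho=-\mu\,(u_i\cdot\ell_v+\ell\,\ell_\rho)(q_i)+O(\mu^2).
\]
For general $u'$ we have $\ell(q_i)\neq0$, and we claim that also $\ell_v(q_i)\neq0$. Indeed, for $j\neq i$ the two functions $v_j/h_j$ are affine coordinates on $H_i$, since $q_j\notin H_i$. They are ratios of entries of $w/\sqrt{w\cdot w}$, so this vector has nonzero derivative along $H_i$ at $q_i$, which proves the claim. As $\ell$ does not involve $u_i$, the coefficient of $\mu$ in $\ell_r$ is nonzero for general $u_i$. Thus each of $\mu$, $\rho$ and $\ell_r$ vanishes to order exactly one.
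\end{proof}

\begin{lem}\label{lem:node}
For general $u$, the scheme $\Sigma_u$ has length two at each node $(p_{ijk},e_i)$.
\end{lem}
\begin{proof}
Near the node we use \eqref{eq:chart} to eliminate $h_i=\lambda_jh_j$, and $\lambda_n=h_i/h_n$ for $n\neq i,j,k$. This leaves the coordinates $f_i,\lambda_j,h_j,\lambda_k,h_k$ and the single constraint
\[
G=\lambda_jh_j-\lambda_kh_k=0.
\]
By condition (a) we can dehomogenize locally by setting $Q=1$. On this slice $\lambda_j,h_j,\lambda_k,h_k$ are coordinates centered at the node, and $\Sigma_u$ is given by $G=0$ and $dG\wedge dL=0$.

Write the differential of $L$ at the origin as $\alpha_j\,d\lambda_j+\beta_j\,dh_j+\alpha_k\,d\lambda_k+\beta_k\,dh_k$. The eliminated variables $h_i$ and $\lambda_n$ vanish to second order, so to first order
\[
L=u_i\cdot v_i+\lambda_j\,u_j\cdot v_j+\lambda_k\,u_k\cdot v_k.
\]
Of the four coefficients only $\alpha_j$ involves $u_j$, and it does so nontrivially because $v_j(p_{ijk})\neq0$. Next, at the origin the nonzero vector $\partial x/\partial h_j$ is killed by $h_i$ and $h_k$, so by general position it is not killed by both $f_i$ and $g_i$. Hence $\beta_j=u_i\cdot\partial v_i/\partial h_j$ is nonzero for general $u_i$. It follows that $\alpha_j\beta_j\neq\alpha_k\beta_k$ for general $u$.

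In particular $dL\neq0$, so we can replace $dG\wedge dL=0$ by $dG=\mu\,dL$. By the implicit function theorem this defines a smooth curve
\[
(h_j,\lambda_j,-h_k,-\lambda_k)=\mu\,(\alpha_j,\beta_j,\alpha_k,\beta_k)+O(\mu^2).
\]
On it, $G=(\alpha_j\beta_j-\alpha_k\beta_k)\mu^2+O(\mu^3)$ vanishes to order exactly two.
\end{proof}

\subsection{The final count}
By lemma \ref{lem:generic}, the following statement implies theorem \ref{thm:main}.

\begin{thm}
For any transverse collection of $N\geq2$ cameras,
\[
\ED(MV_N)=6N^3-15N^2+11N-4.
\]
\end{thm}
\begin{proof}
Let $u$ be general. By lemmas \ref{lem:simple}, \ref{lem:base} and \ref{lem:node}, each of the $N$ disjoint planes $Z_i$ contains finitely many points of $\Sigma_u$, of total length
\[
(N-1)+3+2\tbinom{N-1}2=N^2-2N+4.
\]
By proposition \ref{prop:genuine}, the rest of $\Sigma_u$ consists of $\ED(MV_N)$ reduced points. So $\Sigma_u$ is finite, and proposition \ref{prop:total} gives
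\[
\ED(MV_N)=(7N^3-17N^2+15N-4)-N(N^2-2N+4)=6N^3-15N^2+11N-4.\qedhere
\]
\end{proof}

\end{document}
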